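\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bN}{\mathbb N}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\pref}{\mathrm{pref}}
\newcommand{\FO}{\mathrm{FO}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\Pre}{\mathrm{Pre}}

\begin{document}

\title{Is there a logic for intrinsic regularity?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A relation on an automatic structure is intrinsically regular if it is regular in every presentation of the structure. We show that the search for a logic describing these relations cannot succeed.

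In detail, there is an intrinsically regular set that is not definable in any regularity preserving logic closed under parametrisation, in particular not with all regularity preserving quantifiers together. Intrinsic regularity is $\Pi^1_1$-complete, and definability by such quantifiers is $\Pi^1_1$-hard. It is also $\Pi^1_1$-complete whether a structure has only one presentation up to equivalence, and for every $n\ge1$ some structure has exactly $n$.
\end{abstract}

\section*{Introduction}

If a structure is presented by finite automata or by B\"uchi automata, then its first-order definable relations are regular \cite{KN95,BG04}. Much work has gone into extending this theorem, one quantifier at a time. It remains true with cardinality and modulo counting quantifiers \cite{BG04,KRS04,KL08,BKR08} and, over finite words, with the Ramsey quantifier ``there is an infinite clique'' \cite{Rub08}. At the end of his study of Ramsey's theorem, Kuske \cite{Kus10} asked whether the Ramsey quantifier can be added over infinite words as well. Wang and Wang \cite{WW26} recently showed that it cannot.

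The general question behind these results is how far one can go. A formula speaks about the structure and not about the names of its elements. So a logic that preserves regularity can only define relations that are regular in \emph{every} presentation. Khoussainov, Rubin, and Stephan \cite{KRS04} called these relations \emph{intrinsically regular} and began the search for a logical description of them (see also \cite{Rub08,BGR11}). Rubin asked whether first-order logic with counting is enough. B\'ar\'any \cite{Bar06} showed that it is not, because order-invariant formulas define more. This left open whether a stronger logic would do.

We prove that none does. There is an intrinsically regular set such that any logic defining it also defines a non-regular relation in another automatic structure (Theorem~\ref{T-logic}). The only requirement is that formulas can carry an additional free variable through their atoms. One might then settle for the relations that regularity preserving quantifiers do define. But these form a $\Pi^1_1$-hard class (Theorem~\ref{T-quant}), and no effective logic defines all of them (Corollary~\ref{C-effective}).

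The proofs rest on a class of structures whose presentations we can list completely, and this also allows us to count presentations. Two presentations are \emph{equivalent} if they make the same relations regular \cite{Bar06}. We show that it is $\Pi^1_1$-complete whether all presentations of a structure are equivalent (Theorem~\ref{T-unique}), and that every positive integer occurs as the number of inequivalent presentations (Theorem~\ref{T-dim}). These are the automatic counterparts of two theorems on recursive structures: the $\Pi^1_1$-completeness of computable categoricity, due to Downey, Kach, Lempp, Lewis-Pye, Montalb\'an, and Turetsky \cite{DKL15}, and Goncharov's theorem on finite computable dimension \cite{Gon80}. Throughout, ``every presentation'' may be read as every automatic or as every $\omega$-automatic one, injective or not.

Our structures encode systems of linear equations, an idea familiar from Cai, F\"urer, and Immerman \cite{CFI92}. The equations are placed on top of the structure of finite words, which has only one presentation by a theorem of B\'ar\'any \cite{Bar06}. Presentations then correspond to assignments that violate a regular set of equations. As in \cite{KNRS07}, recursive trees enter through configuration graphs, made backwards deterministic by Bennett's history tape \cite{Ben73}. The main new step is Lemma~\ref{L-local}: if the value of a variable is determined by the equations in a subtree, for however complicated a reason, then it depends only on the state in which a finite automaton enters that subtree.

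\section{Preliminaries}

\subsection{Presentations}

Structures have finite relational signatures. A relation on $\omega$-words is \emph{regular} if a B\"uchi automaton accepts the convolutions of its tuples. We identify a finite word $w$ with the padded word $w\square^\omega$; for relations on finite words, this gives the usual notion of acceptance by a synchronous finite automaton. A function with finite range is \emph{regular} if the preimage of every value is regular.

Let $h$ map a regular $\omega$-language onto the universe of a structure $\cA$. The words in $h^{-1}(a)$ are the \emph{names} of $a$, and a relation $R$ on $\cA$ is \emph{$h$-regular} if $h^{-1}(R)$ is regular. We call $h$ a \emph{presentation} of $\cA$ if equality and the relations of $\cA$ are $h$-regular. It is \emph{automatic} if it is injective and all names are finite. A structure with an automatic presentation is \emph{automatic}; as input to an algorithm, it is given by the automata of such a presentation. Relations that are first-order definable from $h$-regular ones are $h$-regular, and for automatic $h$ we may also use the quantifier $\exists^\infty$ \cite{KN95,BG04}. We use this without further mention.

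A relation is \emph{intrinsically regular} in $\cA$ if it is $h$-regular for every presentation $h$ of $\cA$. Presentations $h$ and $h'$ are \emph{equivalent} if the $h$-regular and the $h'$-regular relations coincide in all arities. They are \emph{equivalent up to automorphism} if $\alpha\circ h$ and $h'$ are equivalent for some automorphism $\alpha$ of $\cA$. For countable structures, infinite names make no difference to these notions:

\begin{lemma}[cf.\ \cite{BKR08}]\label{L-finite}
Every presentation $h$ of a countable structure is equivalent to an automatic one.
\end{lemma}

\begin{proof}
By \cite{BKR08}, some regular $\omega$-language $L$ contains exactly one name of each element. As $L$ is countable, there is $p\ge1$ such that all its words have the form $uv^\omega$ with $|v|=p$. For each word of $L$, take the length-lexicographically least corresponding word $u\#v$ as the new name. The relation between old and new names of the same element is regular, and it translates regular relations in both directions.
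\end{proof}

\subsection{Logics and quantifiers}

A \emph{logic} assigns to each signature a set of formulas $\varphi(\bar x)$, with a satisfaction relation that is invariant under isomorphisms. It \emph{preserves regularity} if its formulas define regular relations in all automatic presentations. In particular, this holds if they do so in all $\omega$-automatic presentations.

For a signature $\tau$, let $\tau'$ give every symbol one more argument. A $\tau'$-structure $\cC$ and an element $u$ of $\cC$ determine a $\tau$-structure $\cC[u]$ on the same universe, obtained by fixing the first arguments to $u$. A logic is \emph{closed under parametrisation} if, for every $\tau$-formula $\varphi(\bar x)$, there is a $\tau'$-formula $\varphi'(z,\bar x)$ with
\[
 \cC\models\varphi'(u,\bar a)\iff \cC[u]\models\varphi(\bar a).
\]
In first-order, second-order, fixed-point, and infinitary logics, with or without generalised quantifiers, one simply replaces each atom $R(\bar y)$ with $R\in\tau$ by $R(z,\bar y)$.

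An \emph{automatic family} $(\cC_z)_{z\in Z}$ consists of structures on sets of finite words, indexed by a regular language, such that $\{(z,w)\mid w\in\cC_z\}$ and all relations $\{(z,\bar w)\mid \cC_z\models R(\bar w)\}$ are regular. A (Lindstr\"om) \emph{quantifier} is a class $Q$ of structures of one signature that is closed under isomorphisms. It \emph{preserves regularity} if $\{z\mid\cC_z\in Q\}$ is regular for every automatic family. By induction on formulas, first-order logic extended by any set of such quantifiers preserves regularity.

Our results are the following.
\begin{enumerate}[(1)]
\item Intrinsic regularity is $\Pi^1_1$-complete, already for subsets of one fixed structure. One of its intrinsically regular subsets is not definable in any regularity preserving logic that is closed under parametrisation (Theorem~\ref{T-logic}).
\item Definability in first-order logic with regularity preserving quantifiers is $\Pi^1_1$-hard (Theorem~\ref{T-quant}).
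\item Uniqueness of the presentation is $\Pi^1_1$-complete, both up to equivalence and up to equivalence and automorphism (Theorem~\ref{T-unique}).
\item For every $n\ge1$, some rigid automatic structure has exactly $n$ presentations up to equivalence (Theorem~\ref{T-dim}).
\end{enumerate}
Thus there are two separate obstacles to a logical description. By (1), the intrinsically regular relations go beyond all regularity preserving quantifiers, however non-effective. By (2), these quantifiers in turn go beyond all effective logics.

\section{Presentations and linear equations}

\subsection{The structure of finite words}

Let $\Gamma$ be an alphabet with at least two letters. The structure $\cW_\Gamma$ has universe $\Gamma^*$, the prefix order $\le_\pref$, the equal-length relation, and the relations $\{(w,wa)\mid w\in\Gamma^*\}$ for $a\in\Gamma$. It is rigid, and its first-order definable relations are exactly the regular relations on $\Gamma^*$ \cite{EES69}.

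We need B\'ar\'any's theorem on $\cW_\Gamma$ and also a version for families, so we prove both. For $X\subseteq(\Gamma^*)^k$ and $u\in\Gamma^*$, the \emph{residual} $u^{-1}X$ is $\{\bar v\mid(uv_1,\dots,uv_k)\in X\}$.

\begin{lemma}\label{L-residuals}
Let $(\cC_z)_{z\in Z}$ be an automatic family with $\cC_z\cong(\cW_\Gamma,X_z)$. There is a finite set $F$ of relations such that, for each $z$, we have $u^{-1}X_z\in F$ for all but finitely many $u$.
\end{lemma}

\begin{proof}
Fix deterministic automata for the family and for the definable relation $|w|\le|u|$. We let them ignore additional padding at the end of the input. Let $s$ bound their numbers of states, and let $\Delta$ be the alphabet of the names. Fix $z$. Write $\lambda(u)$ for the length of the name of $u$ in $\cC_z$, and $N(m)$ for the number of names of length at most $m$. Then:
\begin{enumerate}[(i)]
\item If $|w|\le|u|$, then $\lambda(w)\le\max(\lambda(u),|z|)+s$. Otherwise, pumping the name of $w$ would give infinitely many words of length at most $|u|$.
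\item If $m\ge|z|+s$, then $N(m+1)\le K\cdot N(m)$ with $K=1+|\Delta|^s$. Indeed, a name of length $m+1$ can be shortened by removing a loop within its last $s$ letters, and this map is at most $|\Delta|^s$-to-one.
\end{enumerate}

Consider $u$ with $\ell:=\lambda(u)>|z|+2s$; this excludes only finitely many words. By (i), every word with a name of length less than $\ell-s$ is shorter than $u$. If $\lambda(w)\le\ell+s$, then (i) and (ii) therefore give
\[
 |\Gamma|^{|w|}\le N(\ell+2s)\le K^{3s+1}N(\ell-s-1)\le K^{3s+1}|\Gamma|^{|u|}.
\]
So $|w|\le|u|+d$ for a constant $d$ that depends neither on $z$ nor on $u$.

Split the padded name of each word in $u\Gamma^*$ into a \emph{head} of length $\ell$ and a \emph{tail}. By removing loops of the automaton for $\le_\pref$ to the right of position $\ell$, we see that every head occurs for some $w\in u\Gamma^*$ with $\lambda(w)\le\ell+s$. Hence there are at most $|\Gamma|^{d+1}$ heads. Number them, and record two tables. The first gives, for each head, the state of the automaton for $\le_\pref$ after reading $z$, the name of $u$, and this head in parallel. The second gives, for each relation and each tuple of heads, the state of its automaton after reading $z$ and these heads in parallel.

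The first table determines which tails may follow each head, and the second determines the relations between the resulting names. So the tables determine the substructure on $u\Gamma^*$ up to isomorphism. This substructure is isomorphic to $(\cW_\Gamma,u^{-1}X_z)$. Since $\cW_\Gamma$ is rigid, the tables determine $u^{-1}X_z$. Only finitely many tables are possible.
\end{proof}

\begin{proposition}[B\'ar\'any \cite{Bar06}]\label{P-words}
For every presentation $h$ of $\cW_\Gamma$, a relation on $\Gamma^*$ is $h$-regular if and only if it is regular.
\end{proposition}

\begin{proof}
Regular relations are definable and hence $h$-regular. For the converse, we may assume $h$ to be automatic. By Lemma~\ref{L-residuals} for a family with one member, an $h$-regular subset of $\Gamma^*$ has finitely many residuals, so it is regular.

Now consider arity $k$. A word over $\Gamma^{2k}$ is a $2k$-tuple of equally long words over $\Gamma$, so $h$ induces a presentation of $\cW_{\Gamma^{2k}}$. Code a $k$-tuple of words by such a $2k$-tuple: fill up the shorter words with a fixed letter and mark the added positions on $k$ further tracks. This coding is a regular relation. It turns an $h$-regular $k$-ary relation into a set to which the unary case applies.
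\end{proof}

\subsection{The structure of a linear system}

Let $n\ge2$ and $\bZ_n=\bZ/n\bZ$. A \emph{system} $S$ over $\bZ_n$ consists of
\begin{itemize}
\item a regular language $V$ of \emph{variables},
\item a regular equivalence relation on $V$ whose classes, called \emph{blocks}, contain at most one word of each length, and
\item finitely many \emph{schemes} $(R,c)$ with $R\subseteq V^k$ regular and $c\in\bZ_n^k$, for some $k\ge1$.
\end{itemize}
The scheme $(R,c)$ stands for the equations $\sum_j c_jx(v_j)=0$ with $\bar v\in R$. An \emph{assignment} is a map $x\colon V\to\bZ_n$ that has \emph{finite support in every block}. Its \emph{defect} on $(R,c)$ is the function
\[
 \partial_Rx\colon R\to\bZ_n,\qquad \bar v\mapsto\textstyle\sum_j c_jx(v_j).
\]
Three groups of assignments will be used. The group $\Sol(S)$ consists of the \emph{solutions}, whose defects are all zero. The group $\Reg(S)$ consists of the regular assignments. The group $\Pre(S)$ consists of the assignments whose defects are all regular; it contains the other two.

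\paragraph{Construction.}
A \emph{point} is a pair $(B,f)$ of a block $B$ and a map $f\colon B\to\bZ_n$ with finite support. The points with first component $B$ form the \emph{fibre} over $B$. Put $g_i=f(v)$ if $B$ contains a word $v$ of length $i$, and $g_i=0$ otherwise. The \emph{code} $[B,f]$ is the convolution of the shortest word in $B$ with the word $g_0g_1\cdots$, trailing zeros deleted. The set of codes, their addition within a fibre, and the relations ``$v\in B$ and $f(v)=g$'' are regular. Choose $\Gamma$ such that $\Gamma^*$ contains all variables and codes.

The universe of $\cA(S)$ is the disjoint union of $\Gamma^*$ and the set of points. Its relations are those of $\cW_\Gamma$, the relation $D$ of all triples
\[
 \bigl([B,f],\,(B,f'),\,(B,f+f')\bigr),
\]
and, for each scheme $(R,c)$, the relation
\[
 E_R=\Bigl\{\bigl(\bar v,(B_1,f_1),\dots,(B_k,f_k)\bigr)\Bigm|
 \bar v\in R,\ v_j\in B_j\text{ for all }j,\ \textstyle\sum_jc_jf_j(v_j)=0\Bigr\}.
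\]
Thus the structure knows the difference of any two points in a fibre, but no point is marked as the zero.

An assignment $x$ selects one point from every fibre, giving the set $Z_x=\{(B,x|_B)\mid B\text{ a block}\}$. Every such selection arises from a unique assignment. With a new letter $\diamond$, define a bijection $h_x$ onto $\cA(S)$ by
\[
 h_x(w)=w\quad(w\in\Gamma^*),\qquad h_x(\diamond[B,f])=(B,f+x|_B).
\]
All the maps $h_x$ have the same regular domain.

\begin{proposition}\label{P-classify}
Let $S$ be a system.
\begin{enumerate}[(a)]
\item For $x\in\Pre(S)$, the map $h_x$ is an automatic presentation of $\cA(S)$.
\item Every presentation of $\cA(S)$ is equivalent to $h_x$ for some $x\in\Pre(S)$.
\item For $x,y\in\Pre(S)$, the presentations $h_x$ and $h_y$ are equivalent if and only if $x-y\in\Reg(S)$.
\item The automorphisms of $\cA(S)$ are the maps $\alpha_y$ with $y\in\Sol(S)$, where $\alpha_y$ fixes $\Gamma^*$ pointwise and sends $(B,f)$ to $(B,f+y|_B)$. We have $\alpha_y\circ h_x=h_{x+y}$.
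\end{enumerate}
\end{proposition}

\begin{proof}
On names, only the relations $E_R$ depend on $x$. The equation in the definition of $E_R$ becomes
\begin{equation}\label{E-names}
 \textstyle\sum_jc_jf_j(v_j)=-\partial_Rx(\bar v).
\end{equation}
This proves (a). For (b) and (c) we show:

\smallskip\noindent\emph{Claim.} If $h$ is a presentation and $x$ an assignment such that $Z_x$ is $h$-regular, then $x\in\Pre(S)$ and $h$ is equivalent to $h_x$.\smallskip

The bijection $\beta\colon[B,f]\mapsto(B,f+x|_B)$ from codes to points is definable from $D$ and $Z_x$, so it is $h$-regular. Since $h$ restricts to a presentation of $\cW_\Gamma$, a relation on $\Gamma^*$ is $h$-regular if and only if it is regular (Proposition~\ref{P-words}). Now $\partial_Rx(\bar v)=g$ holds if and only if there are codes $[B_j,f_j]$ with $v_j\in B_j$ and $\sum_jc_jf_j(v_j)=-g$ such that $\bar v$ and the $\beta$-images of these codes satisfy $E_R$. Hence $x\in\Pre(S)$.

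Split an arbitrary relation on $\cA(S)$ according to which of its arguments are points, and apply $\beta^{-1}$ to those arguments. This gives finitely many relations on $\Gamma^*$, and the original relation is $h$-regular if and only if all of them are regular. This criterion does not depend on $h$. It applies to $h_x$ as well, because the $h_x$-names of $Z_x$ are the words $\diamond[B,0]$. The claim follows.

For (b), assume the presentation to be automatic and select in each fibre the point with the length-lexicographically least name. The claim applies to this selection. For (c), the claim shows that $h_x$ and $h_y$ are equivalent if and only if $Z_y$ is $h_x$-regular. The $h_x$-names of $Z_y$ are the words $\diamond[B,(y-x)|_B]$, and they form a regular language if and only if $y-x$ is regular.

Finally, an automorphism fixes the definable and rigid part $\cW_\Gamma$ pointwise. As it preserves $D$, it is a translation on each fibre. A family of translations preserves all $E_R$ if and only if it is given by a solution. This proves (d).
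\end{proof}

So the presentations of $\cA(S)$, up to equivalence, correspond to the elements of $\Pre(S)/\Reg(S)$.

\subsection{A system that searches for infinite branches}

Fix a uniformly recursive sequence $(T_e)_{e\in\bN}$ of nonempty trees $T_e\subseteq\bN^*$ such that
\[
 \WF=\{e\mid T_e\text{ has no infinite branch}\}
\]
is $\Pi^1_1$-complete and no $T_e$ has a hyperarithmetical infinite branch. Both can be arranged by theorems of Kleene \cite[Chapter~16]{Rog67}: start from any sequence with the first property, and take the level-wise product of each tree with a recursive tree that has infinite branches but no hyperarithmetical one. After shifting the indices, we may also assume $T_0=\{\varepsilon\}\cup\{(i^2)\mid i\in\bN\}$.

\paragraph{Construction.}
We use a Turing machine with a work tape and a \emph{history tape}, each with one head; the history head only reads. A configuration is a nonempty word whose $i$th letter gives the contents of the two $i$th cells and says which heads are there. The state is stored with the work head. Let $V$ be the regular language of all configurations.

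Each step first appends a letter with a blank work cell, no head, and a new history symbol. In the special state \textsf{wait}, there are two possible steps. Either the new symbol is $0$ and nothing else changes, or it is $1$ and the state changes to \textsf{read}. In all other states, at most one instruction is applicable. This instruction is the new history symbol, and it is then executed.

The work tape stores a number $e$ and a sequence $t\in\bN^*$. In the initial configuration $r_e$, the sequence is empty, the history is blank, and the state is \textsf{start}. From there the machine goes to \textsf{wait}. From \textsf{read}, it advances the history head to the next unread $1$, counts the number $i$ of symbols $0$ on the way, and appends $i$ to $t$. It then decides whether $t\in T_e$. If so, it goes to \textsf{wait}; otherwise it stops.

The step relation $\to$ is regular and increases the length by one. The last history symbol tells how to undo a step. So every configuration has at most one predecessor, and $r_e$ has none.

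The system $M$ over $\bZ_2$ has the variables $V$ and, for each $v\in V$, the equation
\[
 x(v)=\sum_{v\to w}x(w).
\]
These equations form three schemes, one for each possible number of successors. Two distinct configurations lie in the same block if both are in state \textsf{wait} and one is obtained from the other by steps that write $0$. Such steps only append one fixed letter, so this equivalence is regular and each block has at most one word of each length. Note that $\{r_e\}$ is a block.

\begin{lemma}\label{L-branch}
The system $M$ has a solution $y$ with $y(r_e)=1$ if and only if $e\notin\WF$. No such solution is hyperarithmetical.
\end{lemma}

\begin{proof}
Let $y$ be such a solution. Every configuration with value $1$ has a successor with value $1$. So there is an infinite computation from $r_e$, recursive in $y$, on which $y$ is constantly $1$. Since $y$ has finite support in each block, every waiting phase of this computation ends. The sequences stored on the work tape therefore form an infinite branch of $T_e$ that is recursive in $y$.

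Conversely, an infinite branch determines an infinite computation from $r_e$ with finite waiting phases. Its characteristic function $y$ is an assignment, since two of its configurations in the same block belong to the same waiting phase. A configuration on the computation has exactly one successor on it. Any other configuration has no successor on it, because predecessors are unique and $r_e$ has none. Hence $y$ is a solution.
\end{proof}

An \emph{embedding} of $M$ into a system $S$ over $\bZ_2$ is an injection from $V$ to the variables of $S$ that maps every block into a block and each scheme of $M$ into a scheme of $S$ with the same coefficients. For several embeddings into $S$, we always use the same three target schemes.

\begin{lemma}\label{L-local}
Let $S$ be a system over $\bZ_2$, $K$ a regular language, and $\iota$ a map from $V$ to words such that $\iota_p\colon v\mapsto p\,\iota(v)$ is an embedding of $M$ into $S$ for every $p\in K$. If $e\in\WF$ and $x\in\Pre(S)$, then the function $p\mapsto x(\iota_p(r_e))$ on $K$ is regular.
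\end{lemma}

\begin{proof}
For each of the three target schemes, take a deterministic automaton that computes the defect of $x$. Write $p\equiv q$ if each of these automata reaches the same state on the convolutions of $(p,\dots,p)$ and of $(q,\dots,q)$. This equivalence has finitely many classes, all of them regular.

The convolution of $(\iota_p(v_1),\dots,\iota_p(v_k))$ is the convolution of $(p,\dots,p)$ followed by a word that does not depend on $p$. So for $p\equiv q$ in $K$, the assignments $x\circ\iota_p$ and $x\circ\iota_q$ of $M$ have the same defects. Their difference is a solution of $M$, and it vanishes at $r_e$ by Lemma~\ref{L-branch}. Thus $x(\iota_p(r_e))$ depends only on the class of $p$.
\end{proof}

\section{Intrinsically regular relations}

\subsection{No logic captures intrinsic regularity}

\begin{theorem}\label{T-logic}
There is an automatic structure $\cB$ with the following properties.
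\begin{enumerate}[(a)]
\item It is $\Pi^1_1$-complete whether a given regular subset of $\cB$ is intrinsically regular. The problem remains in $\Pi^1_1$ for arbitrary automatic structures and relations.
\item Some intrinsically regular subset of $\cB$ is not definable, even with parameters, in any logic that preserves regularity and is closed under parametrisation.
\end{enumerate}
\end{theorem}

\paragraph{Construction.}
Let $a$ be a new letter. The system $S$ has the variables $a^*V$ and consists of one copy of $M$ on each set $a^mV$. Let $\cB=\cA(S)$, given by the presentation $h_0$. For $e\in\bN$, let $I_e$ be the $h_0$-regular set of the points $(\{a^mr_e\},0)$ with $m\in\bN$.

\begin{proof}[Proof of Theorem~\ref{T-logic}]
(a) By Lemma~\ref{L-finite}, a relation $R$ is intrinsically regular in $\cA$ if and only if the following holds: for every tuple of automata and every isomorphism $h$ from the structure they define onto $\cA$, some automaton accepts $h^{-1}(R)$. This is a $\Pi^1_1$-statement.

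For hardness, we show that $I_e$ is intrinsically regular if and only if $e\in\WF$. For $x\in\Pre(S)$, the $h_x$-names of $I_e$ are the words $\diamond[\{a^mr_e\},x(a^mr_e)]$. So $I_e$ is $h_x$-regular if and only if the function $a^m\mapsto x(a^mr_e)$ is regular. If $e\in\WF$, this holds for all $x\in\Pre(S)$ by Lemma~\ref{L-local}, and $I_e$ is intrinsically regular by Proposition~\ref{P-classify}(b). If $e\notin\WF$, take a solution $y$ of $M$ with $y(r_e)=1$. Put $x(a^mv)=y(v)$ if $m$ is a square, and $x(a^mv)=0$ otherwise. Then $x\in\Sol(S)$, and $I_e$ is not $h_x$-regular.

(b) As $0\in\WF$, the set $I_0$ is intrinsically regular. Suppose that a formula $\varphi$ defines it with parameters $\bar b$, in a logic closed under parametrisation. Fix $m$ such that no parameter is a point over the copy $a^mV$.

Let $L\supseteq V$ be the common domain of the maps $h_x$. For $u\in V$, let $x_u$ be the characteristic function of the finite set $\{a^mv\mid v\to^*u\}$. For $u\in L\setminus V$, let $x_u=0$. The configurations from which $u\in V$ is reachable form a path that starts in a configuration without predecessor. Hence $x_u$ violates exactly one equation, namely the one belonging to $a^mu$. By \eqref{E-names}, the relation
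\[
 R'=\{(u,\bar w)\mid u\in L,\ h_{x_u}(\bar w)\in R\}
\]
is therefore regular for every relation $R$ of $\cB$. These relations form an automatic structure $\cC$ on $L$, and $h_{x_u}$ is an isomorphism from $\cC[u]$ onto $\cB$.

By the choice of $m$, the parameters have the same names $\bar w$ under all maps $h_{x_u}$. The word $w_0=\diamond[\{a^mr_0\},1]$ is the $h_{x_u}$-name of an element of $I_0$ if and only if $x_u(a^mr_0)=1$. Consequently,
\[
 \{u\mid\cC\models\varphi'(u,w_0,\bar w)\}=\{u\in V\mid r_0\to^*u\}.
\]
Apply to this language the homomorphism that retains only the history symbols $0$ and $1$, and intersect the image with $0^*10$. By the choice of $T_0$, the result is $\{0^{i^2}10\mid i\in\bN\}$, which is not regular. So $\varphi'$ defines a non-regular relation in $\cC$.
\end{proof}

\begin{remark}
Order-invariant definitions, as used in \cite{Bar06}, do not help. Suppose that $\varphi$ mentions an additional order and defines $I_0$ for every order of type $\omega$ on $\cB$. Equip each $\cC[u]$ with the length-lexicographic order; the proof is then unchanged. On the other hand, some closure condition on the logic is necessary. Without one, we could admit an ad hoc formula that defines $I_0$ in the copies of $\cB$ and the empty set elsewhere.
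\end{remark}

\subsection{Quantifiers that preserve regularity}

Theorem~\ref{T-logic}(b) exploits that $I_0$ is regular in each presentation, but not uniformly so in a family of presentations. We now show that the $\Pi^1_1$-hardness does not come from this lack of uniformity.

\begin{theorem}\label{T-quant}
From $e\in\bN$, one can compute an automatic structure $\cB_e$ and a regular subset $J_e$ such that the following hold.
\begin{enumerate}[(a)]
\item If $e\in\WF$, then $J_e$ is definable in $\FO(Q_e)$ for some regularity preserving quantifier $Q_e$.
\item If $e\notin\WF$, then $J_e$ is not intrinsically regular, and every finite tuple is fixed by an automorphism of $\cB_e$ that does not preserve $J_e$.
\end{enumerate}
In particular, definability by regularity preserving quantifiers is $\Pi^1_1$-hard.
\end{theorem}

\begin{proof}
Let $a$ and $b$ be new letters. The system $S$ has the variables $a^*\cup a^*b^*V$. It consists of a copy of $M$ on each set $a^kb^mV$, the singleton blocks $\{a^k\}$, and the \emph{links} $x(a^k)=x(a^kb^mr_e)$. Put $\cB_e=\cA(S)$ and $J_e=\{(\{a^k\},0)\mid k\in\bN\}$.

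Suppose $e\notin\WF$, and let $y$ be a solution of $M$ with $y(r_e)=1$. Any set $Y\subseteq\bN$ gives a solution of $S$: for $k\in Y$, put $1$ on $a^k$ and $y$ on all copies $a^kb^mV$, and put $0$ elsewhere. A set $Y$ that is not ultimately periodic gives a presentation in which $J_e$ is not regular. A set $Y=\{k\}$ with $k$ large gives the automorphism required in (b).

For (a), a \emph{right-hand side} $\rho$ assigns an element of $\bZ_2$ to each equation of $S$. Define $\cA(S,\rho)$ like $\cA(S)$, but with $\rho(\bar v)$ in place of $0$ in the relations $E_R$. Let $q$ be a point of $\cA(S,\rho)$ over $\{a^k\}$. Call $m$ \emph{good for $q$} if one can select a point in every fibre over $a^kb^mV$ such that these points, together with $q$, satisfy the relations $E_R$ for all equations of this copy and for its link. Let $Q_e$ be the class of structures isomorphic to some $(\cA(S,\rho),\{q\})$ in which $q$ lies over a block $\{a^k\}$ and all but finitely many $m$ are good for $q$.

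In $\cB_e$, a number $m$ is good for $(\{a^k\},g)$ if and only if $M$ has a solution with value $g$ at $r_e$. For $e\in\WF$, this means $g=0$. Hence $J_e=\{q\mid(\cB_e,\{q\})\in Q_e\}$. It remains to show that $Q_e$ preserves regularity.

First, being isomorphic to some $\cA(S,\rho)$ is expressible in first-order logic with $\exists^\infty$. The structure $\cW_\Gamma$ is characterised as a tree in which every node has finitely many ancestors and exactly one child for each letter, and whose equal-length relation satisfies its inductive definition. All regular relations on $\Gamma^*$ are then definable. So we can say in first-order logic that the other elements are partitioned into fibres indexed by the blocks, and that $D$ is a simply transitive action of the codes $[B,f]$ on the fibre over $B$. We can also say that $E_R$ relates each $\bar v\in R$ precisely to the solutions of one equation $\sum_jc_jf_j(v_j)=g$, with coordinates taken relative to some points of the relevant fibres, and relates nothing else.

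Given an automatic family, we may therefore restrict it to the regular set of those $z$ for which $\cC_z$ has the form $(\cA(S,\rho),\{q\})$ with $q$ over a block $\{a^k\}$. Declare the length-lexicographically least element of each fibre to be its zero. This identifies $\cC_z$ with a structure $(\cA(S,\rho_z),\{(\{a^{k_z}\},g_z)\})$, where $\rho_z$, $a^{k_z}$, and $g_z$ are definable from the order, uniformly in $z$.

For $p\in a^*b^*$, let $\rho_{z,p}$ be the restriction of $\rho_z$ to the copy $pV$, regarded as a right-hand side of $M$. It is given by the residuals at $p$ of the relations $\{\bar v\in R\mid\rho_z(\bar v)=1\}$ for the three schemes $R$ that come from $M$. By Lemma~\ref{L-residuals}, there is a finite set $F$ such that, for each $z$, we have $\rho_{z,p}\in F$ for all but finitely many $p$. By Proposition~\ref{P-words}, we can take all members of $F$ to be regular. For $\sigma\in F$, the statement $\rho_{z,p}=\sigma$ is then a first-order property of $p$, uniformly in $z$, because the relations $\{(p,pv_1,\dots,pv_k)\mid\sigma(\bar v)=g\}$ are regular and thus definable in $\cW_\Gamma$.

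Whether $m$ is good depends only on $g_z$, on $\rho_{z,p}$ for $p=a^{k_z}b^m$, and on the value of $\rho_z$ at the link of this copy. For $\rho_{z,p}\in F$, the answer is thus given by a fixed finite table. So $\cC_z\in Q_e$ if and only if, for all but finitely many $m$, we have $\rho_{z,p}\in F$ and the table says ``good''. This condition on $z$ is definable, hence regular.
\end{proof}

Call a logic \emph{hyperarithmetical} if its formulas can be numbered such that its satisfaction relation on automatic structures is hyperarithmetical. This includes every logic with a decidable model checking problem on automatic structures.

\begin{corollary}\label{C-effective}
Let $\cL$ be a hyperarithmetical logic, or the fragment of $L_{\omega_1\omega}$ of quantifier rank at most $\alpha$ for a recursive ordinal $\alpha$. Then some subset of an automatic structure is definable with one regularity preserving quantifier, but not in $\cL$, even with parameters.
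\end{corollary}

\begin{proof}
In the first case, let $H$ be the set of those $e$ for which $J_e$ is $\cL$-definable with parameters. In the second case, let $e\in H$ if, over some finite tuple, no element of $J_e$ is $\alpha$-back-and-forth equivalent to an element outside $J_e$. In both cases, $H$ is hyperarithmetical and contains every $e$ for which $J_e$ is definable. By Theorem~\ref{T-quant}(b), $H\subseteq\WF$. Since $\WF$ is not hyperarithmetical, there is $e\in\WF\setminus H$, and $J_e$ is as required.
\end{proof}

The bound on the rank cannot be dropped. An intrinsically regular relation has only countably many automorphic images, so it is definable with parameters in $L_{\omega_1\omega}$ by Kueker's theorem \cite{Kue68}.

\section{The number of presentations}

\subsection{Uniqueness is $\Pi^1_1$-complete}

So far, well-foundedness forced an assignment in $\Pre(S)$ to be regular only at the initial configurations of the copies of $M$. To force regularity everywhere, we make \emph{every} variable the initial configuration of a copy of its own.

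\begin{theorem}\label{T-unique}
The following properties of an automatic structure are $\Pi^1_1$-complete:
\begin{enumerate}[(a)]
\item all its presentations are equivalent;
\item all its presentations are equivalent up to automorphism.
\end{enumerate}
\end{theorem}

\paragraph{Construction.}
For $e\in\bN$ and a new letter $\#$, put
\[
 V_e=\bigl((V\setminus\{r_e\})\,\#\bigr)^*,\qquad \iota(r_e)=\varepsilon,\qquad \iota(v)=v\#\ \text{ for }v\ne r_e,
\]
and $\iota_p(v)=p\,\iota(v)$ for $p\in V_e$. The system $S_e$ over $\bZ_2$ has the variables $V_e$. Its blocks are $\{\varepsilon\}$ and the sets $\iota_p(B)$, where $p\in V_e$ and $B\neq\{r_e\}$ is a block of $M$. For each scheme $(R,c)$ of $M$, it has the scheme $(\bigcup_{p\in V_e}\iota_p(R),c)$. In addition, it has the single equation $x(\varepsilon)=0$. An automaton recognises these relations by guessing the end of the common prefix $p$, and such automata can be computed from $e$. Each $\iota_p$ is an embedding of $M$, and $\iota_p(r_e)=p$.

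\begin{proof}[Proof of Theorem~\ref{T-unique}]
Let $e\in\WF$. By Lemma~\ref{L-local} with $K=V_e$, every $x\in\Pre(S_e)$ is regular. By Proposition~\ref{P-classify}, all presentations of $\cA(S_e)$ are equivalent.

Now let $e\notin\WF$, and let $y$ be a solution of $M$ with $y(r_e)=1$. Define
\[
 y^*(v_1\#\cdots v_m\#)=y(v_1)\cdots y(v_m),\qquad y^*(\varepsilon)=1.
\]
Then $y^*\circ\iota_p=y^*(p)\cdot y$ for all $p\in V_e$. So $y^*$ is an assignment, and it satisfies every equation except $x(\varepsilon)=0$. In particular, $y^*\in\Pre(S_e)$. For any $x\in\Sol(S_e)$, the map $(y^*+x)\circ\iota_\varepsilon$ is a solution of $M$ with value $1$ at $r_e$. By Lemma~\ref{L-branch}, $y^*+x$ is not hyperarithmetical, so it is not regular. By Proposition~\ref{P-classify}(c) and (d), $h_{y^*}$ and $h_0$ are not equivalent up to automorphism. Thus $e\mapsto\cA(S_e)$ reduces $\WF$ to both problems.

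For the upper bounds, let $\cA$ be the input and let $\cC$ range over the structures defined by tuples of finite automata. Call an isomorphism $\cC\to\cA$ \emph{tame} if it and its inverse map regular relations to regular relations. This is an arithmetical property of the isomorphism. By Lemma~\ref{L-finite}, (a) says that all isomorphisms $\cC\to\cA$ are tame, which is $\Pi^1_1$. Property (b) says that every $\cC\cong\cA$ admits a tame isomorphism onto $\cA$. A tame isomorphism maps the length-lexicographic successor relation of $\cC$ to a regular relation, so it is recursive. Its existence is therefore an arithmetical statement, and (b) is $\Pi^1_1$ as well.
\end{proof}

\begin{remark}
For $e\notin\WF$, the isomorphisms between the two automatic copies given by $h_{y^*}$ and $h_0$ are the maps $h_0^{-1}\circ h_{y^*+x}$ with $x\in\Sol(S_e)$. Such a map computes $y^*+x$, so none is hyperarithmetical. Hence it is also $\Pi^1_1$-hard whether all automatic copies of a structure are recursively isomorphic, and whether they are all hyperarithmetically isomorphic.
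\end{remark}

\subsection{A Goncharov theorem for automatic structures}

\begin{theorem}\label{T-dim}
For every $n\ge1$, there is a rigid automatic structure with exactly $n$ presentations up to equivalence.
\end{theorem}

For $n=1$, take $\cW_\Gamma$. For $n\ge2$, the theorem follows from Proposition~\ref{P-classify} and Lemma~\ref{L-dim} below.

\paragraph{Construction.}
The system $S$ over $\bZ_n$ has the variables $U=a_1^*b_1^*a_2^*b_2^*a_3^*b_3^*$, and all its blocks are singletons. We identify $U$ with the additive monoid $\bN^6$, the six letters being the unit vectors. Let $d\colon U\to\bZ$ be the homomorphism with $d(a_k)=k$ and $d(b_k)=-k$. For $v\in U$, $i,j\in\bN$, $k\in\{2,3\}$, and $0\le r<k$, the equations are
\begin{align}
 x(v+a_1+b_1)&=x(v),\label{E-cancel}\\
 x(v+a_k)&=x(v+ka_1),\qquad x(v+b_k)=x(v+kb_1),\label{E-exchange}\\
 x(ra_1+ia_k+jb_k)&=x(ia_1+jb_1),\label{E-digit}\\
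 x(0)&=0,\qquad x(b_1)=0.\label{E-pin}
\end{align}
They form finitely many regular schemes, since related words differ only by a renaming of letters and a bounded number of insertions and deletions. Equations \eqref{E-cancel} and \eqref{E-exchange} say that $x(v)$ depends only on $d(v)$. Equation \eqref{E-digit} relates the $d$-values $m$ and $km+r$.

Recall that a function $U\to\bZ_n$ is regular if and only if it has a \emph{modulus} $N\ge1$: adding $N$ to a coordinate that is at least $N$ does not change the value. Precomposition with an endomorphism of $\bN^6$ preserves this property.

\begin{lemma}\label{L-integrate}
For every $x\in\Pre(S)$, there is $g\colon\bZ\to\bZ_n$ such that $x-g\circ d$ is regular.
\end{lemma}

\begin{proof}
Let $(c,t)$ be one of the four pairs $(a_k,ka_1)$ and $(b_k,kb_1)$ with $k\in\{2,3\}$, and let $\sigma_c$ be the endomorphism that replaces $c$ by $t$. The defect $\beta(w)=x(w+c)-x(w+t)$ has some modulus $N$. If $v=v'+ic$ and $c$ does not occur in $v'$, then
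\[
 x(v)-x(\sigma_c(v))=\sum_{0\le s<i}\beta\bigl(v'+sc+(i-1-s)t\bigr).
\]
This sum has modulus $N$ in the coordinates of $v'$. For $i\ge2N$, increasing $i$ by $N$ retains all summands and adds $N$ new ones, those with $N\le s<2N$. Their sum depends only on $v'$ and on $i$ modulo $N$. So increasing $i$ by $nN$ changes nothing in $\bZ_n$, and $x-x\circ\sigma_c$ is regular. It follows that $x-x\circ\sigma$ is regular, where $\sigma$ is the composition of the four maps $\sigma_c$. Note that $\sigma(v)=ia_1+jb_1$ with $i-j=d(v)$.

Write $x(i,j)$ for $x(ia_1+jb_1)$. The defect $\gamma(i,j)=x(i+1,j+1)-x(i,j)$ has some modulus $N$. Let $\gamma'$ be the function on $\bZ^2$ that has period $N$ in both arguments and agrees with $\gamma$ for $i,j\ge N$. Put
\[
 \eta(i,j)=\sum_{1\le s\le i}\gamma'(i-s,j-s)-\sum_{0\le s<N}(\gamma-\gamma')(i+s,j+s).
\]
The first sum has period $nN$ in both arguments and the second has modulus $N$, so $\eta$ is regular. Moreover, $\eta(i+1,j+1)-\eta(i,j)=\gamma(i,j)$. Hence $x(i,j)-\eta(i,j)=g(i-j)$ for some function $g$, and $x-g\circ d=(x-x\circ\sigma)+\eta\circ\sigma$ is regular.
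\end{proof}

\begin{lemma}\label{L-dim}
We have $\Sol(S)=\{0\}$ and $\Pre(S)/\Reg(S)\cong\bZ_n$.
\end{lemma}

\begin{proof}
Iterating $m\mapsto\lfloor m/2\rfloor$ leads from every $m\ge0$ to $0$ and from every $m<0$ to $-1$. A solution has the form $g\circ d$ with $g(m)=g(\lfloor m/2\rfloor)$ and $g(0)=g(-1)=0$, so it is zero.

Let $\chi$ be the characteristic function of $\{v\mid d(v)<0\}$. It satisfies all equations except $x(b_1)=0$, so $\chi\in\Pre(S)$. For $c\in\bZ_n\setminus\{0\}$, the function $c\chi$ is not regular, since $\{a_1^ib_1^j\mid i<j\}$ is not. It remains to show that $\chi$ generates $\Pre(S)$ modulo $\Reg(S)$.

By Lemma~\ref{L-integrate}, it suffices to consider $g\circ d\in\Pre(S)$. Its defect on \eqref{E-digit} is $\delta_{k,r}(i-j)$, where
\[
 \delta_{k,r}(m)=g(km+r)-g(m).
\]
This defect is regular in $(i,j)$, and every integer is a difference of two arbitrarily large numbers. So the functions $\delta_{k,r}$ are periodic on all of $\bZ$, say with common period $N$. A finite automaton that reads $m\ge0$ in base $k$, most significant digit first, can therefore keep track of $m\bmod N$ and of $g(m)$. By Cobham's theorem \cite{Cob69}, a function on $\bN$ that is computed by finite automata in both base $2$ and base $3$ is ultimately periodic. Thus there is a periodic function $\pi\colon\bZ\to\bZ_n$ such that $g'=g-\pi$ vanishes at all large $m$.

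For $r\in\{0,1\}$, the function $m\mapsto g'(2m+r)-g'(m)$ is periodic on $\bZ$ and vanishes at all large $m$, so it vanishes everywhere. Hence $g'$ is zero on $\bN$ and has a constant value $c$ on the negative integers. We obtain $g\circ d=c\chi+\pi\circ d$, and $\pi\circ d$ is regular.
\end{proof}

\section*{Open questions}

All our structures are countable, and the upper bounds use this. How hard are intrinsic regularity and uniqueness of the presentation for uncountable $\omega$-automatic structures? Also, we have shown that the quantifiers $Q_e$ preserve regularity only for parameters that are finite words. The Ramsey quantifier shows that preserving regularity over infinite words is a stronger demand \cite{WW26}, and we do not know whether Corollary~\ref{C-effective} holds for the quantifiers that meet it.

The presentations in Theorem~\ref{T-dim} can be translated into each other by recursive functions. Is there an automatic structure with exactly two presentations for which no such translation exists? Finally, our structures are built to encode linear equations. A logical description of intrinsic regularity remains possible for more restricted classes, such as linear orders or groups.

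\end{document}
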